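\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Perfect Lattice Codes for Two Asymmetric\\ Limited-Magnitude Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limited-magnitude errors model the drift of cell levels in flash memories. A perfect linear code for two errors, each raising a symbol by at most $k_+$ or lowering it by at most $k_-$, is a lattice tiling of $\Z^n$ by an error ball $\cB(n,2,k_+,k_-)$. We determine all parameters with $k_+>k_-\geq 0$ and $n\geq 3$ for which such a code exists. They are $n=3$ with $k_-=0$, and the two triples $(n,k_+,k_-)=(5,1,0)$ and $(11,2,0)$. The answer was known for $k_-=0$ and $k_+\leq 3$, for $k_+=k_-+1$, and for large $n$ when $k_++k_-+1$ is composite. The proof counts codewords in the translates of a multiset twice as large as the ball. These counts form the Gram matrix of a basis of a root lattice, which forces them to be almost uniform. No computer search is used.
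\end{abstract}

\section{Introduction}

A multi-level flash memory stores an integer in each cell, as a level of charge. Programming may overshoot the intended level, and charge may leak afterwards. The resulting errors are usually small, and they are larger in one direction than in the other. This motivated the limited-magnitude error model~\cite{CSBB10}, in which at most $t$ entries of a stored word $x\in\Z^n$ are changed, each by an integer in $[-k_-,k_+]$. The possible errors form the ball
$$
\cB(n,t,k_+,k_-)=\{v\in\Z^n~:~-k_-\leq v_i\leq k_+ \text{ for all } i,~\wt(v)\leq t\},
$$
where $\wt$ is the Hamming weight. A perfect code is a tiling of $\Z^n$ by translates of this ball, and a perfect linear code is a lattice tiling. The ball is \emph{asymmetric} if $k_+>k_-$.

For $t=1$ the balls are crosses, semi-crosses and quasi-crosses, whose tilings have a large literature, e.g.~\cite{Sch12,StSz94}. For $t=n-1$ and $k_-=0$ the ball is a chair, which always tiles~\cite{BE13,KLNY11,Ste90}, while for $t=n-2$, $n\geq4$ and $k_-=0$ there is no lattice tiling~\cite{BE13}. Wei and Schwartz~\cite{WS22} began the study of general parameters. They constructed tilings from perfect codes in the Hamming metric and proved several nonexistence results, among them bounds on the magnitudes in terms of $n$. They also classified the lattice tilings for $t=2$ and $(k_+,k_-)=(1,0)$, $(2,0)$. The pair $(1,0)$ was studied as a problem on additive bases in~\cite{BBJ22}. Guan, Wei, and Xiang~\cite{GWX25} bounded $n$ for $t=2$ and $k_+=k_-+1$. The strongest results known to us for two asymmetric errors are those of Leung, Tao, Wang, and Zhang~\cite{LTWZ25}. They settled the pair $(3,0)$ and the family $k_+=k_-+1$. When $k_++k_-+1$ is composite they also excluded all lengths
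$$
n\geq 2(k_+-k_-)^2+12(k_+-k_-)+2k_-+8 .
$$
They left open the shorter lengths, and the case in which $k_++k_-+1$ is prime. Symmetric balls, which we do not treat, are considered in~\cite{Xiao26,ZLG23}.

The goal of this paper is to settle the existence problem for two asymmetric errors, for all lengths and all magnitudes.

\begin{theorem}\label{thm:main}
Let $k_+>k_-\geq0$ and $n\geq3$. There is a lattice tiling of $\Z^n$ by $\cB(n,2,k_+,k_-)$ if and only if either $n=3$ and $k_-=0$, or $(n,k_+,k_-)\in\{(5,1,0),(11,2,0)\}$.
\end{theorem}

Our method resembles two arguments which Buzaglo and Etzion~\cite{BE15} applied to permutation codes with the Kendall $\tau$-metric. The first is the averaging behind the code-anticode bound~\cite{AAK01,Del73}, in which a code is tested against the translates of a set other than the ball. The second records in a matrix how the classes of a partition are covered, proves that the matrix is nonsingular, and then appeals to integrality. Our test set is the \emph{mixed ball}, obtained by reflecting the ball in one coordinate at a time, and our classes are the cosets of the code. The matrix turns out to be positive definite with diagonal entries $2$. Integrality then makes it the Gram matrix of a root lattice.

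Several ingredients have earlier sources. Differences of two single errors were counted in~\cite{GWX25,LTWZ25,WS22}, where the estimates give bounds on $n$ that grow with the magnitudes. The use of group rings and characters for tilings of radius two follows~\cite{LZ20,ZZ19}. The passage from integer matrices to root systems is due to Cameron, Goethals, Seidel, and Shult~\cite{CGSS76}; see~\cite{DC79} for the definite case. The new step is the positive definiteness, which removes the dependence on the magnitudes.

The paper has the following plan. Section~\ref{sec:basic} fixes the notation and quotes the known tilings. In Section~\ref{sec:mixed} we show that the mixed ball covers all cosets, with at most four exceptions, exactly twice. In Section~\ref{sec:structure} we deduce that a perfect lattice code is periodic, up to a shift along one coordinate. In Section~\ref{sec:nonexist} we find the parameters that such a code can have, and prove Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists open problems. The argument on root lattices is in the Appendix.

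\section{Basic Concepts}\label{sec:basic}

Throughout the paper we write
$$
K=k_+,\qquad k=k_-,\qquad q=K+k+1,\qquad I=\{-k,\ldots,K\},\qquad \cB=\cB(n,2,K,k),
$$
and assume that $K>k\geq0$. The set $I$ is a complete system of residues modulo $q$. An integer $a$ is \emph{small} if $1\leq|a|\leq k$, and \emph{high} if $k<a\leq K$. Every nonzero element of $I$ is of one of these two kinds, and the negative of a small integer is small. The unit vectors of $\Z^n$ are $e_1,\ldots,e_n$.

Let $\cC\subseteq\Z^n$ be a lattice such that the translates $c+\cB$, $c\in\cC$, partition $\Z^n$. Let $G=\Z^n/\cC$, let $\phi:\Z^n\to G$ be the quotient map, and let $s_i=\phi(e_i)$. The tiling property says that $\phi$ maps $\cB$ bijectively onto $G$. Hence
$$
|G|=1+n(q-1)+\binom n2(q-1)^2 .
$$
For $x\in G$, let $v(x)$ be the unique vector of $\cB$ with $\phi(v(x))=x$. Most of the contradictions below consist of two distinct vectors of $\cB$ with the same image.

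We write the elements of the group ring $\Z[G]$ as sums $\sum_x c_xX^x$, and identify $G$ with $\sum_xX^x$. A bar denotes the map $X^x\mapsto X^{-x}$. With
$$
Y_i=\sum_{a\in I\setminus\{0\}}X^{as_i},\qquad A=1+\sum_{i}Y_i,
$$
the tiling property reads $1+\sum_iY_i+\sum_{i<j}Y_iY_j=G$. Equivalently,
\begin{equation}\label{eq:square}
A^2=2G+\sum_iY_i^2-1 .
\end{equation}

We need two published results. The first supplies the codes of Theorem~\ref{thm:main}. It comes from the chair tilings~\cite{BE13,KLNY11,Ste90}, and from the binary repetition code of length $5$ and the ternary Golay code~\cite{WS22}.

\begin{theorem}\label{thm:known}
Each of the balls $\cB(3,2,K,0)$, $K\geq1$, $\cB(5,2,1,0)$, and $\cB(11,2,2,0)$ admits a lattice tiling.
\end{theorem}

The second is due to Wei and Schwartz~\cite{WS22}. We use it only for $t=2$ and $n=3$.

\begin{theorem}\label{thm:WS}
If $k_+>k_->0$ and $t+1\leq n\leq 2t$, then $\cB(n,t,k_+,k_-)$ does not tile $\Z^n$.
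\end{theorem}

From now on $\cC$ is a perfect lattice code for $\cB$, and $n\geq4$.

\section{The Mixed Ball and Its Covering Matrix}\label{sec:mixed}

The \emph{mixed ball} is the multiset that consists of two copies of $0$, the vectors $ae_i$ and $-ae_i$, and the vectors $be_j-ae_i$ with $i\neq j$. Here $a$ and $b$ range over $I\setminus\{0\}$. Its image in $G$ is
\begin{equation}\label{eq:M}
M=2+\sum_iY_i+\sum_i\overline{Y_i}\Bigl(1+\sum_{j\neq i}Y_j\Bigr)=\sum_{x\in G}\mu(x)X^x .
\end{equation}
Thus $\mu(x)$ is the number of times that the mixed ball covers the coset $x$. Since $\overline M=M$, we have $\mu(-x)=\mu(x)$. Since $as_i\neq0$ and $as_i\neq bs_j$ for $i\neq j$, we have $\mu(0)=2$. The mixed ball has $2|G|$ elements, and therefore
\begin{equation}\label{eq:average}
\sum_{x\in G}\mu(x)=2|G| .
\end{equation}
In other words, a translate of the mixed ball contains two codewords on average.

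We measure the deviation from this average by $R=2+2G-M$. The coefficients of $R$ are
$$
R(0)=2,\qquad R(x)=2-\mu(x)\quad\text{for }x\neq0 .
$$
The \emph{covering matrix} is the symmetric integer matrix $\bigl(R(x-x')\bigr)_{x,x'\in G}$. Its eigenvalues are the numbers $\chi(R)$, where $\chi$ runs over the characters of $G$. By~(\ref{eq:average}), the trivial character gives the eigenvalue $2$.

Let $\chi$ be nontrivial, so that $\chi(G)=0$, and let $y_i=\chi(Y_i)$. By~(\ref{eq:square}),
\begin{equation}\label{eq:char}
\chi(A)^2=\sum_iy_i^2-1 .
\end{equation}
Expanding the product gives $A\overline A=M-1+\sum_iY_i\overline{Y_i}$. Hence
$$
\chi(R)=1+\sum_i|y_i|^2-|\chi(A)|^2=1+\sum_i|y_i|^2-\Bigl|\sum_iy_i^2-1\Bigr| .
$$
This is nonnegative by the triangle inequality. Equality would require every $y_i^2$ to be a nonpositive real number, that is, every $y_i$ to have real part $0$. Then $\chi(A)$ has real part $1$. But by~(\ref{eq:char}) its square is a negative real number, which is impossible. We have proved the following theorem.

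\begin{theorem}\label{thm:definite}
The covering matrix is positive definite.
\end{theorem}

The next theorem is a general fact about such matrices. It is proved in the Appendix.

\begin{theorem}\label{thm:root}
Let $G$ be a finite abelian group and let $R:G\to\Z$ satisfy $R(-x)=R(x)$, $R(0)=2$, and $\sum_xR(x)=2$. If the matrix $\bigl(R(x-x')\bigr)$ is positive definite, then $|R(x)|\leq1$ for all $x\neq0$, and $R(x)=1$ for at most two elements~$x$.
\end{theorem}

\begin{cor}\label{cor:two}
For every $x\in G$ we have $\mu(x)\in\{1,2,3\}$, and $\mu(x)=1$ for at most two elements $x$.
\end{cor}

By~(\ref{eq:average}), the value $3$ occurs as often as the value $1$. To apply the corollary we need a way to compute $\mu(x)$. A \emph{reflected representation} of $x\in G$ is a triple $(i,a,z)$ such that
$$
x=\phi(z)-as_i,\qquad a\text{ is high},\qquad z\in\cB,\quad \wt(z)\leq1,\quad z_i=0 .
$$
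Let $N(x)$ be the number of reflected representations of $x$, and let $\tau(x)$ be the number of high entries of $v(x)$.

\begin{lemma}\label{lem:mu}
For every $x\in G$ we have $\mu(x)=2-\tau(x)+N(x)$.
\end{lemma}

\begin{proof}
The coefficient of $X^x$ in $2+\sum_iY_i$ is $2-\wt(v(x))$. The remaining part of~(\ref{eq:M}) counts the triples $(i,a,z)$ as above, except that $a$ may be any nonzero element of $I$. If $a$ is small then $z-ae_i\in\cB$, and so $z-ae_i=v(x)$. Hence there is exactly one such triple for each small entry of $v(x)$. The triples with $a$ high contribute $N(x)$.
\end{proof}

An element $x\in G$ is called \emph{isolated} if $\tau(x)=1$ and $N(x)=0$.

\begin{cor}\label{cor:isolated}
The group $G$ has at most one isolated element.
\end{cor}

\begin{proof}
If $x$ is isolated then $\mu(-x)=\mu(x)=1$. Write $v(x)=ae_i+z$, where $a$ is the high entry and $z_i=0$. The vector $z$ is zero or has one small entry, so $(i,a,-z)$ is a reflected representation of $-x$. Therefore $-x$ is not isolated. Two isolated elements $x\neq x'$ would thus give three distinct elements $x,x',-x$ with $\mu=1$, contrary to Corollary~\ref{cor:two}.
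\end{proof}

\section{The Structure of a Perfect Lattice Code}\label{sec:structure}

A tiling which comes from a $q$-ary perfect code in the Hamming metric satisfies $qs_i=0$ for all $i$. In this section we show that every lattice tiling is close to having this property.

Call a coordinate $i$ \emph{tight} if $qs_i=\alpha s_j$ for some $\alpha\in I$ and $j\neq i$, where $\alpha=0$ is allowed. Otherwise call it \emph{loose}. If $i$ is tight, then $v(qs_i)$ has weight at most one and vanishes at $i$. Consequently,
\begin{equation}\label{eq:tight}
v(hs_i)=(h-q)e_i+v(qs_i)\qquad\text{if $i$ is tight and } K<h\leq2K .
\end{equation}

\begin{lemma}\label{lem:loose}
If $i$ is loose then $(k+1)s_i$ is isolated. In particular, at most one coordinate is loose.
\end{lemma}

\begin{proof}
Clearly $\tau((k+1)s_i)=1$. Suppose that $(k+1)s_i=\phi(z)-as_l$ is a reflected representation. If $l\neq i$, then $(k+1)e_i+ae_l$ and $z$ are vectors of $\cB$ with different weights and the same image. Hence $l=i$ and $(k+1+a)s_i=\phi(z)$. If $a<K$, then $(a+1)e_i$ and $z-ke_i$ are distinct vectors of $\cB$ with the same image. Hence $a=K$, so $qs_i=\phi(z)$ and $i$ is tight. The last claim follows from Corollary~\ref{cor:isolated}.
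\end{proof}

We first treat the case in which errors occur in both directions.

\begin{lemma}\label{lem:pair}
Let $k\geq1$ and $qs_i\neq0$. If $j\neq i$ is tight and $j\notin\supp v(qs_i)$, then $x=(k+1)s_i-s_j$ is isolated.
\end{lemma}

\begin{proof}
We have $v(x)=(k+1)e_i-e_j$, so $\tau(x)=1$. Suppose that $(l,a,z)$ is a reflected representation of $x$, and let $u=s_j+\phi(z)$. Then
\begin{equation}\label{eq:u}
(k+1)s_i+as_l=u .
\end{equation}
If $z\neq Ke_j$ then $v(u)=e_j+z$. If $z=Ke_j$ then $v(u)=-ke_j+v(qs_j)$ by~(\ref{eq:tight}). In both cases, either $u=0$ or $j\in\supp v(u)$. There are four possibilities for $l$ and $a$.
\begin{itemize}
\item[I.] $l=j$. Since $a-1\geq k\geq1$, the vector $(k+1)e_i+(a-1)e_j\in\cB$ has weight two. It has the same image as $z$, a contradiction.
\item[II.] $l\notin\{i,j\}$. By~(\ref{eq:u}), $v(u)=(k+1)e_i+ae_l$. This vector is nonzero and vanishes at $j$, a contradiction.
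\item[III.] $l=i$ and $a<K$. The vectors $(a+1)e_i-e_j$ and $z-ke_i$ belong to $\cB$ and have the same image. They differ at $i$, a contradiction.
\item[IV.] $l=i$ and $a=K$. By~(\ref{eq:u}), $u=qs_i$. By assumption $u\neq0$ and $j\notin\supp v(u)$, a contradiction.
\end{itemize}
Thus $N(x)=0$.
\end{proof}

\begin{theorem}\label{thm:periodic}
If $k\geq1$ then $qs_i=0$ for all $i$.
\end{theorem}

\begin{proof}
Suppose that some coordinate $i$ is loose. Then $qs_i\neq0$, and all the other coordinates are tight. Since $n\geq4$, there is a coordinate $j\neq i$ outside $\supp v(qs_i)$. By Lemmas~\ref{lem:loose} and~\ref{lem:pair}, both $(k+1)s_i$ and $(k+1)s_i-s_j$ are isolated. This contradicts Corollary~\ref{cor:isolated}.

Hence all coordinates are tight. If $qs_i\neq0$, then $v(qs_i)$ has weight one, and Lemma~\ref{lem:pair} gives $n-2\geq2$ isolated elements. This is again a contradiction.
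\end{proof}

We turn to $k=0$. Now $q=K+1$, and every nonzero entry of a vector of $\cB$ is high. Thus $\tau(x)=\wt(v(x))$.

\begin{lemma}\label{lem:reps}
Let $k=0$ and let $(i,a,z)$ be a reflected representation of $x$.
\begin{itemize}
\item[(1)] If $\wt(v(x))\leq1$, then $i\in\supp v(x)$.
\item[(2)] If $(i',a',z')$ is another reflected representation of $x$, then $i'\neq i$, and $z_{i'}>0$ or $z'_i>0$.
\item[(3)] If in (2) we have $z_{i'}>0$, $z'_i=0$, and $z'\neq0$, then $i'$ is loose.
\end{itemize}
\end{lemma}

\begin{proof}
If (1) fails, then $v(x)+ae_i$ and $z$ are vectors of $\cB$ with the same image which differ at $i$.

For (2), note that $z+a'e_{i'}$ and $z'+ae_i$ have the same image. If $i'=i$ then both belong to $\cB$, so they are equal and the two representations coincide. If $i'\neq i$ and $z_{i'}=z'_i=0$, then both belong to $\cB$ but they differ at $i$.

In (3) we have $v(hs_{i'})=z'+ae_i$, where $h=z_{i'}+a'\leq2K$. This vector has two nonzero entries, and neither of them is at $i'$. Hence $h>K$, and by~(\ref{eq:tight}) the coordinate $i'$ is not tight.
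\end{proof}

\begin{lemma}\label{lem:uniform}
If $k=0$, then $\mu(x)=2$ for every $x\in G$, and all coordinates are tight.
\end{lemma}

\begin{proof}
If $\wt(v(x))\leq1$, then $N(x)\leq\wt(v(x))$ by parts (1) and (2) of Lemma~\ref{lem:reps}, and so $\mu(x)\leq2$. Hence $\mu(x)=3$ implies that $\wt(v(x))=2$ and $N(x)=3$.

Consider the three representations $(i,a,z)$ of such an $x$, and draw an arc from $i$ to $i'$ whenever $z_{i'}>0$. At most one arc leaves each of the three coordinates, and by part (2) every two of them are joined. So the arcs form a directed triangle, and all three vectors $z$ are nonzero. By part (3) all three coordinates are loose, contrary to Lemma~\ref{lem:loose}.

Thus $\mu(x)\leq2$ for all $x$, and~(\ref{eq:average}) gives equality. In particular no element is isolated, so no coordinate is loose.
\end{proof}

For $k=0$, say that $i$ \emph{points to} $j$ if $qs_i=\alpha s_j$ for some $1\leq\alpha\leq K$. A coordinate points to at most one coordinate. Being tight, it does not point to itself.

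\begin{lemma}\label{lem:points}
If $k=0$ and $i\neq j$, then $qs_i=qs_j$, or $i$ points to $j$, or $j$ points to $i$.
\end{lemma}

\begin{proof}
The element $x=s_j-s_i$ is nonzero and has the reflected representation $(i,1,e_j)$. We claim that
\begin{equation}\label{eq:link}
hs_j=h's_i\qquad\text{for some } 1\leq h,h'\leq q .
\end{equation}
If $\wt(v(x))=1$, then $x=\gamma s_i$ with $1\leq\gamma\leq K$ by Lemma~\ref{lem:reps}(1). Hence $s_j=(\gamma+1)s_i$.

Otherwise $N(x)=\mu(x)=2$, and $x$ has a second representation $(i',a',z')$. If $i'\neq j$, then $z'_i>0$ by Lemma~\ref{lem:reps}(2). Part (3), with the two representations interchanged, then shows that $i$ is loose. So $i'=j$. Since $j$ is tight, part (3) shows that $z'=be_i$ with $0\leq b\leq K$. Hence $(a'+1)s_j=(b+1)s_i$, and~(\ref{eq:link}) holds.

In~(\ref{eq:link}) the integers $h$ and $h'$ cannot both be at most $K$. So one or both of them equal $q$, and the lemma follows.
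\end{proof}

\begin{theorem}\label{thm:structure}
For all $K>k\geq0$ there is a coordinate $l$ such that $qs_l=0$ and $qs_i\in\langle s_l\rangle$ for every $i$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:periodic} we may assume that $k=0$. If the elements $qs_i$ were all distinct, Lemma~\ref{lem:points} would give $\binom n2\leq n$, which is false for $n\geq4$. So there is a $g\in G$ for which the set $P=\{i:qs_i=g\}$ has at least two elements. If $P$ contains all the coordinates then $g=0$, since no coordinate points to itself, and we are done.

Let $l\notin P$. The coordinate $l$ points to at most one member of $P$, so some member of $P$ points to $l$. Hence $g=\alpha s_l$ with $1\leq\alpha\leq K$. This determines $l$, so $P$ consists of all the coordinates other than $l$.

It remains to show that $qs_l=0$. If not, then $qs_l=\beta s_i$ for some $i\in P$ and $1\leq\beta\leq K$. Adding this to $qs_i=\alpha s_l$ gives
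$$
(q-\alpha)s_l+(q-\beta)s_i=0 .
$$
Both coefficients lie between $1$ and $K$, a contradiction.
\end{proof}

\begin{remark}
For $k=0$ the conclusion cannot be strengthened to $qs_i=0$. In $G=\Z_4\times\Z_2\times\Z_2$ the elements
$$
(1,0,0),\quad(1,0,1),\quad(1,1,0),\quad(3,1,1),\quad(2,0,0)
$$
define a tiling by $\cB(5,2,1,0)$ in which $2s_i=s_5$ for $i\leq4$. This group appears in~\cite{BBJ22}. Thus the classification of perfect codes in the Hamming metric does not by itself complete the proof.
\end{remark}

\section{Nonexistence and a Table of the Parameters}\label{sec:nonexist}

We may assume that $l=n$ in Theorem~\ref{thm:structure}. The subgroup $\langle s_n\rangle=\{as_n:a\in I\}$ has order $q$. Let $G'=G/\langle s_n\rangle$, and let $s'_i$ be the image of $s_i$ in $G'$. The exponent of $G'$ divides $q$.

\begin{lemma}\label{lem:three}
Any three of $s'_1,\ldots,s'_{n-1}$ are linearly independent over $\Z_q$. In particular, $G'$ contains a copy of $\Z_q^3$.
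\end{lemma}

\begin{proof}
Since $I$ is a complete system of residues, a relation among, say, $s'_1,s'_2,s'_3$ can be written as $a_1s'_1+a_2s'_2=a_3s'_3$ with $a_1,a_2,a_3\in I$. Then $a_1s_1+a_2s_2=a_3s_3+as_n$ for some $a\in I$. Both sides are images of vectors of $\cB$, so all the coefficients vanish.
\end{proof}

The next proof uses a bound on the rank of $G$ of the kind found in~\cite{GWX25,LTWZ25}.

\begin{theorem}\label{thm:prime}
The integer $q$ is prime.
\end{theorem}

\begin{proof}
Suppose that $q=pm$, where $p$ is prime and $m\geq2$. If $q$ has an odd prime factor, take $p$ odd. By Lemma~\ref{lem:three} we have $|G/pG|=p^r$ with $r\geq3$.

The set $I$ contains exactly $m-1$ nonzero multiples of $p$, and $\phi$ maps $\cB\cap p\Z^n$ injectively into $pG$. Therefore
$$
p^r\leq\frac{1+n(q-1)+\binom n2(q-1)^2}{1+n(m-1)+\binom n2(m-1)^2}\leq\Bigl(\frac{q-1}{m-1}\Bigr)^2=\Bigl(p+\frac{p-1}{m-1}\Bigr)^2 .
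$$
For $p\geq3$ the right-hand side is at most $(2p-1)^2<p^3$. For $p=2$ and $m\geq3$ it is less than $8$.

Hence $q=4$ and $r=3$. The group $G'$ then has rank at most $3$ and exponent $4$, and it contains $\Z_4^3$. So $G'\cong\Z_4^3$ and $|G|=256$. However, $1+3n+9\binom n2$ equals $211$ for $n=7$ and $277$ for $n=8$, a contradiction.
\end{proof}

Thus $|G|$ is a power of the prime $q$. We finish with Lloyd's condition, in the way that van Lint~\cite{vL70} treated perfect double-error-correcting codes in the Hamming metric.

Let $\chi$ be a nontrivial character of $G'$, regarded as a character of $G$. Let $w$ be the number of coordinates with $\chi(s_i)\neq1$. Each $\chi(s_i)$ is a $q$th root of unity, so $y_i=-1$ for these $w$ coordinates and $y_i=q-1$ for the others. Hence $\chi(A)=1+(q-1)n-qw$, and~(\ref{eq:char}) becomes
\begin{equation}\label{eq:lloyd}
w^2-Sw+\frac{2|G|}{q^2}=0,\qquad\text{where}\quad qS=2(q-1)n+4-q .
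\end{equation}

The value of $w$ cannot be the same for all these characters. If it were, the image of $A$ in $\Z[G']$ would have the same coefficient at all nonzero elements. But $s'_1$ occurs in this image, and by Lemma~\ref{lem:three} the nonzero element $s'_1+s'_2$ does not. So~(\ref{eq:lloyd}) has two positive integer roots $w_1<w_2$, and their product is twice a power of $q$.

Let $u=w_2-w_1$. Computing the discriminant of~(\ref{eq:lloyd}) gives
$$
q^2u^2=4(q-1)n+q^2-8q+8 ,
$$
which is equivalent to
\begin{equation}\label{eq:disc}
q(u^2-1)=2(S-3).
\end{equation}
If $u=1$ then $S=3$ and $n=2$. Hence $u\geq2$, and there are two cases.
\begin{itemize}
\item[Case 1:] $q=2$. Both roots are powers of $2$, so $w_1\leq u$ and $S=2w_1+u\leq3u$. By~(\ref{eq:disc}), $u^2-1\leq3u-3$. Thus $u=2$, $S=6$, and $n=5$.
\item[Case 2:] $q$ is odd. One root is a power of $q$ and the other is twice a power of $q$. So $w_2/w_1\geq3/2$, which gives $w_1\leq2u$ and $S\leq5u$. By~(\ref{eq:disc}), $u$ is odd and $3(u^2-1)\leq10u-6$. Thus $u=3$ and $S=4q+3\leq15$, so that $q=3$ and $n=11$.
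\end{itemize}
We have therefore proved the following theorem.

\begin{theorem}\label{thm:parameters}
If $n\geq4$, $K>k\geq0$, and $\cB(n,2,K,k)$ admits a lattice tiling, then $(n,q)=(5,2)$ or $(n,q)=(11,3)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed tilings exist by Theorem~\ref{thm:known}. For $n=3$ there are no others by Theorem~\ref{thm:WS}. For $n\geq4$ we apply Theorem~\ref{thm:parameters}. Since $K>k\geq0$, the value $q=2$ forces $(K,k)=(1,0)$, and the value $q=3$ forces $(K,k)=(2,0)$.
\end{proof}

Table~\ref{tab:all} compares Theorem~\ref{thm:main} with the main earlier results.

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|l|}
\hline
$(k_+,k_-)$ & lengths $n\geq3$ with a code & earlier status\\
\hline
$(1,0)$ & $3,\ 5$ & settled~\cite{WS22}\\
\hline
$(2,0)$ & $3,\ 11$ & settled~\cite{WS22}\\
\hline
$(3,0)$ & $3$ & settled~\cite{LTWZ25}\\
\hline
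$(K,0)$, $K\geq4$ & $3$ & $n\leq4$~\cite{BE13}; large $n$ for composite $q$~\cite{LTWZ25}\\
\hline
$(k+1,k)$, $k\geq1$ & none & settled~\cite{GWX25,LTWZ25}\\
\hline
$(K,k)$, $K\geq k+2$, $k\geq1$ & none & $n\leq4$~\cite{WS22}; large $n$ for composite $q$~\cite{LTWZ25}\\
\hline
\end{tabular}
\caption{Perfect lattice codes for two asymmetric limited-magnitude errors.}
\label{tab:all}
\end{table}

\section{Conclusions and Open Problems}\label{sec:conclusion}

We have determined all parameters of perfect lattice codes for two asymmetric limited-magnitude errors. For $n\geq3$, the only parameters are those of the three-dimensional chairs, the binary repetition code of length $5$, and the ternary Golay code. The main tool was the covering matrix of the mixed ball, whose positive definiteness leaves at most four cosets that are not covered exactly twice.

The argument uses the lattice structure, the asymmetry, and the assumption $t=2$. This suggests the following questions.
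\begin{enumerate}
\item Does the list in Theorem~\ref{thm:main} remain complete for tilings which are not lattices? A positive answer would exclude perfect double-error-correcting codes in the Hamming metric over alphabets whose size is not a prime power.
\item Which symmetric balls $\cB(n,2,k,k)$, $k\geq2$, admit a lattice tiling? Here the mixed ball is two copies of the ball, so Corollary~\ref{cor:two} gives no information.
\item Is there an analogue of Theorem~\ref{thm:definite} which yields a complete list of parameters for $t\geq3$?
\item Theorem~\ref{thm:definite} does not use the fact that $I$ is an interval. Which other sets of error values can be treated with it?
\end{enumerate}

\section*{Appendix}

In this appendix we prove Theorem~\ref{thm:root}. We use Witt's classification of root lattices~\cite[Ch.~4]{CS99}. It states that a positive definite integral lattice generated by vectors of squared length $2$, called \emph{roots}, is an orthogonal sum of lattices of types $A_d$, $D_d$, $E_6$, $E_7$, and $E_8$. With $f_0,f_1,\ldots$ an orthonormal system, the roots of $A_d$ are the vectors $f_a-f_b$, $0\leq a,b\leq d$, $a\neq b$. The roots of $D_d$ are the vectors $\pm f_a\pm f_b$, $1\leq a<b\leq d$. The lattice $E_8$ has determinant $1$.

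\begin{proof}[Proof of Theorem~\ref{thm:root}]
The $2\times2$ principal minors are positive, so $|R(x)|\leq1$ for $x\neq0$. Let $H$ be the subgroup generated by the support of $R$, and let $d=|H|$. The values of $R$ on $H\setminus\{0\}$ sum to zero.

If $d\leq6$, there are at most five such values, and so at most two of them equal $1$. If $d=7$, the nonzero elements form three pairs $\{x,-x\}$, and $R$ is constant on each pair. At most one pair has the value $1$. Hence it suffices to show that $d\geq8$ is impossible.

The matrix $\bigl(R(x-x')\bigr)_{x,x'\in H}$ is positive definite and all its row sums equal $2$. It is the Gram matrix of a basis $\{r_x:x\in H\}$ of a root lattice $L$ of rank $d$. Since the support of $R$ generates $H$, this basis cannot be split into two nonempty orthogonal parts. Each root lies in one orthogonal summand of $L$, so $L$ has only one summand. Let $\{r_x^*\}$ be the dual basis. Its Gram matrix is the inverse matrix, which is also invariant under translations by $H$. Therefore all the vectors $r_x^*$ have the same length. For $d\geq8$ there are three cases.

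\begin{itemize}
\item[Case 1:] $L=E_8$. The row sums of the Gram matrix are even, so its determinant is even, a contradiction.

\item[Case 2:] $L=A_d$. Regard the root $f_a-f_b$ as an edge joining $a$ and $b$. The basis is then a spanning tree on $d+1$ vertices. Suppose that deleting the edge $r_x$ leaves parts of sizes $p$ and $d+1-p$. Up to sign, $r_x^*$ is the projection of the indicator vector of one part on the hyperplane of vectors with coordinate sum zero. Its squared length is $p(d+1-p)/(d+1)$.

Some edge has $p=1$, so every edge has $p\in\{1,d\}$ and the tree is a star. After relabeling, $r_x=\varepsilon_x(f_0-f_{a(x)})$, where $\varepsilon_x=\pm1$ and the $a(x)$ are distinct. The sum of row $x$ is $1+\varepsilon_x\sum_{x'}\varepsilon_{x'}$. Since this equals $2$ for every $x$, all the signs are equal and $d=1$, a contradiction.

\item[Case 3:] $L=D_d$. Regard the root $\pm f_a\pm f_b$ as an edge joining $a$ and $b$. The basis is then a connected multigraph with $d$ vertices and $d$ edges, so it has exactly one cycle. If $r_x$ lies on the cycle, the other edges form a spanning tree. Hence all the coordinates of $r_x^*$ have the same absolute value. This value is $1/2$, because $\langle r_x^*,r_x\rangle=1$. So $r_x^*$ has squared length $d/4\geq2$. If there were a vertex $a$ of degree one, the dual vector of its edge would be $\pm f_a$, of squared length $1$. Therefore the multigraph is a cycle of length $d$.

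It follows that $R$ is nonzero at exactly two nonzero elements $x$ and $x'$, and $R(x)=-R(x')$. Since $R(-x)=R(x)$ and $R(-x')=R(x')$, both elements have order two. They generate $H$, so $d\leq4$, a contradiction. \qedhere
\end{itemize}
\end{proof}

\end{document}
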